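\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb P}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\ko}{\mathcal O}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
\newcommand{\ki}{\mathcal I}
\newcommand{\kj}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
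\DeclareMathOperator{\Spec}{Spec}

\title{Covers of projective space not of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the smooth covers of $\IP^n$ of degree $d$ which are not of general type form finitely many families if and only if every proper divisor of $d$ is smaller than $n$. In particular, finiteness holds for every prime degree in every dimension.

The main step is an inequality for covers with arbitrary singularities. It shows that a primitive cover of $\IP^n$ of given degree is of general type, unless its branch divisor has a point whose multiplicity is at least a fixed fraction of the degree of that divisor.
\end{abstract}
\subjclass[2020]{14E20, 14J10, 14J40}
\keywords{branched covers, triple covers, boundedness, varieties of general type}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

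A finite cover $\varphi\colon X\to\IP^n$ has two basic numerical invariants, its degree $d$ and the degree $b$ of its branch divisor. For curves, the Hurwitz formula shows that $X$ is of general type as soon as $b>2d$. The first question in any attempt to classify covers in higher dimension is whether something similar remains true. For given $n$ and $d$, is the list of smooth covers which are not of general type finite?

The answer is clearly yes for those covers whose ramification divisor is proportional to the pullback $H$ of a hyperplane. These include Galois covers and, by Lazarsfeld's Barth-type theorem \cite{Laz80}, all smooth covers with $d<n$. For triple planes, finiteness can be read off from Miranda's formulas \cite{Mir}, see Remark~\ref{rem: triple planes}. In general, the ramification divisor of a smooth cover is ample by a theorem of Ein \cite{Ein}, but it may have huge degree and still lie close to the boundary of the effective cone.

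Explicit lists are available mainly in degree three, where a cover is described by its Tschirnhausen bundle \cite{Mir, CE}. Faenzi, Polizzi and Vall\`es \cite{FPV} showed that general triple planes with $p_g=q=0$ fall into at most twelve types. Istrati, Pokora and Rollenske \cite{IPR} found all triple planes which are not minimal of general type, assuming that the Tschirnhausen bundle is a quotient of a split bundle of rank three. Lanteri and Novelli \cite{LN} studied triple solids which are scrolls. In higher degree, no comparable description of all covers is at hand.

In this paper we answer the finiteness question for all $n$ and $d$.

\begin{thmA}[Theorem \ref{thm: finiteness}]
Let $n,d\geq 2$. The smooth covers of $\IP^n$ of degree $d$ which are not of general type form finitely many families if and only if every proper divisor of $d$ is smaller than $n$. In that case, the same is true for the covers whose canonical volume is at most any given number.
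\end{thmA}

\begin{table}[ht]
\caption{Degrees with finitely many families not of general type}
\centering
\begin{tabular}{cl}
\toprule
$n$ & $d$\\
\midrule
$2$ & primes\\
$3$ & primes, $4$\\
$4$ & primes, $4, 6, 9$\\
$5$ & primes, $4, 6, 8, 9$\\
$6$ & primes, $4, 6, 8, 9, 10, 15, 25$\\
\bottomrule
\end{tabular}
\end{table}

This is a counterpart for covers of the theorem of Ellingsrud and Peskine \cite{EP} on smooth surfaces in $\IP^4$, and of its extensions to subvarieties of low codimension \cite{BOSS, Sch, BCD}. For prime degree, no hypothesis analogous to low codimension is needed.

Call a cover \emph{primitive} if it does not factor through an intermediate cover. This holds whenever the degree is prime or the monodromy is the full symmetric group. For primitive covers we prove a quantitative result, which allows arbitrary singularities and resembles the Noether--Fano inequality for Cremona transformations.

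\begin{thmB}[Theorem \ref{thm: Noether}]
For $n,d\geq 2$ there is an effectively computable $\eps=\eps(n,d)>0$ with the following property. Let $X\to\IP^n$ be a primitive normal cover of degree $d$, whose branch divisor has degree $b$ and maximal multiplicity $\mu$. Then on every resolution $\tilde X$ of $X$ the divisor
\[ K_{\tilde X}-\Bigl(\eps\,\frac b\mu-2n-2\Bigr)H \]
is big. In particular, either $X$ is of general type or $\mu>\eps b/(2n+2)$.
\end{thmB}

The second alternative does occur, for instance in the infinite series of rational multiple planes constructed by Ciliberto and Miranda \cite{CM}. For smooth covers we have $\mu<2nd$, so the canonical volume of a smooth primitive cover grows like $b^n$.

After collecting some tools in Section~\ref{sect: tools}, we prove two estimates for the ramification divisor in Section~\ref{sect: estimates}. One bounds from below its degree with respect to an adjoint divisor $P=K_X+tH$. The other shows that a curve along which two sheets of the cover meet cannot be very negative. In Section~\ref{sect: comparing} we feed these into the Hodge index theorem on the Galois closure, and find two sheets on which the pullbacks of $P$ are comparable. Primitivity spreads this to all sheets, and the sum over all sheets dominates the branch divisor.

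Some of the ingredients have a history. The Hodge index theorem was applied to fibre products of multiple planes by Kulikov \cite{Kul} in his work on Chisini's conjecture. Differentiating sections of adjoint bundles is a technique familiar from zero estimates, see \cite{ELN}. The use of Castelnuovo--Mumford regularity for covers goes back to \cite{Laz80}.

In Section~\ref{sect: finiteness} we deduce Theorem~A, and finiteness for primitive covers of any manifold of Picard number one. Finally, Section~\ref{sect: examples} contains a partial result on minimality and some examples.

\subsection*{Notation and conventions}
We work over $\IC$, and varieties are irreducible. A \emph{cover} $f\colon X\to Y$ is a finite surjective morphism of normal projective varieties. It is called smooth, or of general type, if $X$ is; for singular $X$, general type refers to a resolution. It is \emph{primitive} if $\deg f\geq2$ and there is no field strictly between $\IC(Y)$ and $\IC(X)$.

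The ramification divisor is $R_f=\sum (e_T-1)T$, where $e_T$ is the ramification index along the prime divisor $T$, and the branch divisor is $B_f=f_*R_f$. For a composition we have
\begin{equation}\label{eq: tower}
B_{g\circ f}=g_*B_f+(\deg f)B_g .
\end{equation}
For a cover $\varphi$ of $\IP^n$ we put $b(\varphi)=\deg B_\varphi$. On any variety mapping to $\IP^n$ we write $H$ for the pullback of a hyperplane, and we call a prime divisor \emph{contracted} if its image in $\IP^n$ has codimension at least two. The volume of a Weil divisor $D$ on a normal projective $n$-fold is $\vol(D)=\limsup_l n!\,h^0(lD)/l^n$. A collection of covers \emph{forms finitely many families} if all its members occur in one family over a base of finite type.

\section{Adjoint divisors on covers}\label{sect: tools}

Let $X$ be a normal projective variety of dimension $n\geq1$ with smooth locus $U$, and let $\varphi\colon X\to\IP^n$ be generically finite. Let $T\subset X$ be a prime divisor which is not contracted, and let $e$ be the ramification index along $T$. Near a general point of $T$ the map is given, in analytic coordinates, by
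\begin{equation}\label{eq: local form}
(x_1,\dots,x_n)\mapsto(x_1^e,x_2,\dots,x_n),\qquad T=\{x_1=0\}.
\end{equation}

\begin{lem}\label{lem: jets}
Let $x\in T$ be a general point.
\begin{enumerate}
\item For $k\geq0$, the global sections of $K_X+(n+1+k)H$ generate $k$-jets at $x$.
\item There is a homomorphism $\theta\colon\Omega^1_U\to\ko_U(K_X+nH)$ which is non-zero on the conormal line of $T$ at $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\kf$ be the direct image on $\IP^n$ of the canonical sheaf of a resolution of $X$. By the vanishing theorems of Grauert--Riemenschneider and Kawamata--Viehweg,
\begin{equation}\label{eq: vanishing}
H^i(\IP^n,\kf(j))=0\quad\text{for } i,j>0 .
\end{equation}
So $\kf(n+1)$ is $0$-regular and thus globally generated. Hence $H^0(\kf(n+1+k))$ surjects onto $\kf(n+1+k)\otimes\ko/\mathfrak m_y^{k+1}$ for $y=\varphi(x)$. The resolution is finite over a neighbourhood of $y$, which gives (1).

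For (2), choose general affine coordinates $y_i$ on $\IP^n$. The form $\eta=dy_2\wedge\dots\wedge dy_n$ is a global section of $\Omega_{\IP^n}^{n-1}(n)$ with non-zero restriction to $\varphi(T)$. Put $\theta(\zeta)=\zeta\wedge\varphi^*\eta$.
\end{proof}

We will use Siu's bigness criterion \cite[Theorem 2.2.15]{PAG} in the following well-known form.

\begin{lem}\label{lem: Siu}
Let $L,M,N$ be nef $\IQ$-Cartier divisors on a projective variety of dimension $k$, with $L^k>0$. Then $k\frac{L^{k-1}. M}{L^k}\,L-M$ is pseudoeffective. Consequently
\[ (N^{k-1}. M)(L^k)\leq k\,(N^{k-1}. L)(L^{k-1}. M).\]
\end{lem}

Mild singularities of a cover force its branch divisor to have small multiplicities.

\begin{lem}\label{lem: multiplicity}
Let $\varphi\colon X\to\IP^n$ be a cover of degree $d$, where $X$ has rational singularities. Then $B_\varphi$ has multiplicity less than $2nd$ at every point $y$.
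\end{lem}
\begin{proof}
Since $X$ is Cohen--Macaulay, $(\varphi_*\ko_X)_y$ is free. Choose a basis $u_1,\dots,u_d$ and let $u_1^*,\dots,u_d^*\in\IC(X)$ be the dual basis for the trace form. Then $\det\Tr(u_iu_j)$ is a local equation of $B_\varphi$, and its inverse is $\det\Tr(u_i^*u_j^*)$.

If $\sigma$ generates $\omega_{\IP^n}$ at $y$, then $u_i^*\varphi^*\sigma$ is a section of $\omega_X$ near $\varphi^{-1}(y)$. As the singularities are rational, it stays regular on every resolution. Let $w$ be an extension of the valuation $\ord_y$ to $\IC(X)$, with ramification index $e$. Along the divisor corresponding to $w$, the form has order $e\,w(u_i^*)+en-1$, so $w(u_i^*)>-n$. Since this holds for every $w$, we get $\ord_y\Tr(u_i^*u_j^*)>-2n$. Now take the determinant.
\end{proof}

\section{Two estimates for the ramification divisor}\label{sect: estimates}

We keep the notation of the previous section. In addition we assume that $\deg\varphi\leq d$, and that $t\geq n+1$ is an integer such that
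\[P=K_X+tH\]
is $\IQ$-Cartier and nef. We use the constants
\begin{equation}\label{eq: constants}
\alpha=nd(2d+1)^{n-1},\qquad \kappa=\binom{n+d+1}{n+1}^2 .
\end{equation}

\subsection{Degree}

\begin{prop}\label{prop: volume}
Let $\Delta$ be an effective divisor on $X$ with coefficients at most $d$ and without contracted components. Then
\[ P^n\leq\vol(P-\Delta)+\alpha\,P^{n-1}.\Delta_\red .\]
\end{prop}
\begin{proof}
Let $T$ be a component of $\Delta$. By Lemma~\ref{lem: jets} there is a section $s_0\in H^0(P)$ which does not vanish on $T$. Take $\theta$ as in that lemma and a general linear form $\ell$. For $s\in H^0(lP)$, the expression $s_0\,ds-l\,s\,ds_0$ is a well-defined section of $\Omega^1_U((l+1)P)$. So we obtain linear maps
\[ \delta\colon H^0(lP)\to H^0((l+2)P),\qquad \delta(s)=\ell^{\,t-n}\,\theta(s_0\,ds-l\,s\,ds_0).\]
If $s$ has order exactly $j\geq1$ along $T$, then $\delta(s)$ has order exactly $j-1$.

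Suppose that $lP$ is Cartier and $0\leq j<ld$. It follows that $s\mapsto s_0^{2(ld-j)}\delta^j(s)|_T$ induces an injection
\[ H^0(lP-jT)/H^0(lP-(j+1)T)\hookrightarrow H^0\bigl(T,(2d+1)lP|_T\bigr).\]
We sum over $j$ and $T$ and apply asymptotic Riemann--Roch to the nef divisors $P|_T$. This gives
\[ h^0(lP)-h^0(l(P-\Delta))\leq ld\,\frac{((2d+1)l)^{n-1}}{(n-1)!}\,P^{n-1}.\Delta_\red+o(l^n),\]
and the claim follows for $l\to\infty$.
\end{proof}

\subsection{Self-intersection}

Now assume $t\geq 2n+2$, and fix a non-contracted prime divisor $T$ with ramification index $e\leq d$. Consider the scheme
\[ W=(T\cap U)\times_{\IP^n}U\subset U\times U,\]
and let $\ki\subset\ko_W$ be the ideal of the diagonal copy of $T\cap U$. By \eqref{eq: local form}, near a general point of the diagonal we have $\ki^e=0$, and $\ko_W$ is free of rank $e$ over $\ko_T$. The next lemma controls the remaining points.

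\begin{lem}\label{lem: psi}
There are integers $0<\kappa'\leq\kappa$ and $c\geq0$, and a section $\tau\in H^0(U,\kappa'P-cH)$ not vanishing on $T$, with the following property. For every $x\in T\cap U$ there is a $\psi\in\ko_{W,(x,x)}$ such that, in a local trivialisation,
\[ \psi\cdot\ki^e=0\quad\text{and}\quad\psi\equiv\tau|_T \pmod{\ki}.\]
\end{lem}
\begin{proof}
Put $L=K_X+(n+2+e)H$. Let $\kj$ be the bundle of $e$-jets of $L$ on $U$, that is, the direct image under the first projection of the restriction of $\mathrm{pr}_2^*L$ to the $e$-th infinitesimal neighbourhood of the diagonal. It has rank $r=\binom{n+e}{n}$ and determinant $rL+\binom{n+e}{n+1}K_X$.

For linear forms $\ell,\ell'$ and $s\in H^0(L-H)$, the expression
\begin{equation}\label{eq: relations}
\bigl(\ell(x)\ell'(x')-\ell'(x)\ell(x')\bigr)\,s(x'),\qquad (x,x')\in U\times U,
\end{equation}
vanishes on $U\times_{\IP^n}U$ and defines a section of $\kj(H)$. Let $x_0\in T$ be general. By Lemma~\ref{lem: jets}, the values of these sections at $x_0$ span the subspace of $\kj(x_0)\cong\ko_{X,x_0}/\mathfrak m_{x_0}^{e+1}$ given by the ideal generated by $\varphi^*\mathfrak m_{\varphi(x_0)}$. This subspace has codimension $e$ by \eqref{eq: local form}. Choose $r-e$ sections \eqref{eq: relations} which give a basis of it, and $e$ global sections of $L$ whose jets complete these to a basis of $\kj(x_0)$. We get a homomorphism
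\[ \ko_U^{\,e}\oplus\ko_U(-H)^{r-e}\to\kj ,\]
whose determinant $\tau_0$ does not vanish at $x_0$ and annihilates the cokernel.

Consider the quotients $\kg=\mathrm{pr}_2^*L\otimes\ko_W/\ki^{e+1}$ and $\kg'=\mathrm{pr}_2^*L\otimes\ko_W/\ki^{e}$ of $\kj$, as sheaves on $T\cap U$. The sections \eqref{eq: relations} map to zero in $\kg$, so $\tau_0$ annihilates the cokernel of the induced map $\ko_{T\cap U}^{\,e}\to\kg$. The composition $\ko_{T\cap U}^{\,e}\to\kg\to\kg'$ is an isomorphism near $x_0$. It is therefore injective, as $T$ is integral. If $z$ is a local section of the kernel of $\kg\to\kg'$, then $\tau_0z$ comes from $\ko_{T\cap U}^{\,e}$ and maps to zero in $\kg'$, so $\tau_0z=0$. In other words,
\[ \tau_0\,\ki^e\subset\ki^{e+1}.\]

At a point $(x,x)$ the ideal $\ki$ has $n$ generators, so $\ki^e$ can be generated by $r$ elements $z_1,\dots,z_r$. Write $\tau_0z_i=\sum_j m_{ij}z_j$ with $m_{ij}\in\ki$. Then $\psi=\det(\tau_0\,\mathrm{Id}-(m_{ij}))$ annihilates $\ki^e$ and is congruent to $\tau=\tau_0^r$ modulo $\ki$.

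Finally, $\tau_0$ is a section of $\kappa_0K_X+(r(n+3+e)-e)H$, where $\kappa_0=\binom{n+e+1}{n+1}$. Since
\[\kappa_0t\geq 2r(n+e+1)\geq r(n+3+e),\]
this divisor is $\kappa_0P$ minus a non-negative multiple of $H$. We can thus take $\kappa'=r\kappa_0\leq\kappa$.
\end{proof}

Let $T_0\subsetneq T$ be the union of $T\setminus U$, the zeros of $\tau|_T$, and the zeros of the homomorphism $\ko(-T)|_{T\cap U}\to\ko(K_X+nH)|_{T\cap U}$ induced by $\theta$.

On normal surfaces we use Mumford's intersection numbers \cite{Mum}. They satisfy the Hodge index theorem. For effective divisors without common components they are sums of non-negative local terms, which are the usual ones if one of the divisors is Cartier.

\begin{prop}\label{prop: self-intersection}
Let $S$ be a normal projective surface and let $p,q\colon S\to X$ be morphisms with $\varphi\circ p=\varphi\circ q$, $p(S)\subset U$ and $p(S)\not\subset T$. Write $p^*T=D+D'$, where $D$ consists of the components on which $p$ and $q$ agree, taken with their full multiplicities. If no component of $D$ is mapped into $T_0$, then
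\[ D^2\geq-(\kappa+1)\,D. p^*P .\]
\end{prop}
\begin{proof}
The map $\theta$ gives a section of $T+K_X+nH$ on $T\cap U$ without zeros outside $T_0$. Hence
\[ D. p^*T\geq-D. p^*(K_X+nH)\geq-D. p^*P .\]
As $D^2=D. p^*T-D. D'$, it remains to show that $D. D'\leq\kappa\,D. p^*P$.

Let $s\in D\cap D'$ and $x=p(s)=q(s)$. Lift the function $\psi$ of Lemma~\ref{lem: psi} to a neighbourhood of $(x,x)$ in $U\times U$, and let $\psi_S$ be its pullback under $(p,q)$. Let $\mathfrak a\subset\ko_S$ be the pullback of the ideal of the diagonal. Since $\varphi\circ p=\varphi\circ q$, the ideal of $W$ pulls back to $\ko_S(-p^*T)$. So near $s$ we have
\[ \psi_S\,\mathfrak a^e\subset\ko_S(-p^*T).\]
On every component of $D$ through $s$, the function $\psi_S$ restricts to $p^*\tau$, which is not identically zero. At the generic points of $D'$ the ideal $\mathfrak a$ is trivial, so $\Div\psi_S\geq D'$ near $s$. Therefore
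\[ (D. D')_s\leq(D.\Div\psi_S)_s=(D.\Div p^*\tau)_s .\]
Summing over $s$ gives $D. D'\leq D. p^*(\kappa'P-cH)\leq\kappa\,D. p^*P$.
\end{proof}

\section{Comparing the sheets of a primitive cover}\label{sect: comparing}

To treat imprimitive covers later on, we work in a relative situation. Let $n\geq2$ and let
\[ X\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }\IP^n \]
be covers, with $f$ primitive and $\varphi=g\circ f$ of degree at most $d$. The map $g$ may be the identity. Fix a resolution $\tilde X$ of $X$ and put
\[ t=2n+2+b(g),\qquad A=(n+1+b(g))H .\]

\subsection{The adjoint divisor and its conjugates}
By \cite[Theorem 1.2]{BCHM}, $\tilde X$ has a minimal model $X'$ over $\IP^n$. It is $\IQ$-factorial and terminal, so its singular locus has codimension at least three. By the cone theorem \cite[Theorem 3.7]{KM}, every $K_{X'}$-negative extremal ray contains a curve $C$ with $-K_{X'}. C\leq2n$. As $K_{X'}$ is nef over $\IP^n$, we have $H. C\geq 1$. Hence $K_{X'}+2nH$ is nef, and
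\[ P=K_{X'}+tH \]
is big and semiample by the base point free theorem.

We have $P\sim R+A$, where $R$ is the effective Jacobian divisor of $X'\to\IP^n$. Thus the numbers $v_k=P^k. A^{n-k}$ satisfy
\[ 0<v_0\leq v_1\leq\dots\leq v_n .\]
Let $\Delta\leq R$ be the strict transform of $R_f$ on $X'$.

\begin{lem}\label{lem: degree of Delta}
For $1\leq k\leq n$ we have $v_k\leq2^kv_0+\alpha\,P^{k-1}. A^{n-k}.\Delta_\red$.
\end{lem}
\begin{proof}
Along a non-contracted prime divisor, let $e_f$ and $e_g$ be the ramification indices of $f$ and $g$. There $R-\Delta$ has coefficient $e_f(e_g-1)$, while the pullback of $B_g$ has coefficient at least $e_fe_g(e_g-1)$. Hence $2A+E-(P-\Delta)$ is linearly equivalent to an effective divisor, for some effective $E$ all of whose components are contracted.

Let $X_k\subset X'$ be the preimage of a general $\IP^k\subset\IP^n$. It is a normal variety, and $P|_{X_k}=K_{X_k}+(t-n+k)H$. The components of $E|_{X_k}$ are contracted, and those of $\Delta|_{X_k}$ are not. In particular
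\[\vol\bigl((P-\Delta)|_{X_k}\bigr)\leq\vol\bigl((2A+E)|_{X_k}\bigr)=(2A|_{X_k})^k.\]
Now apply Proposition~\ref{prop: volume} to $X_k\to\IP^k$.
\end{proof}

Let $G$ be the Galois group of the Galois closure of $\IC(X)/\IC(Y)$ and let $m=\deg f$. Choose a smooth projective $G$-equivariant model $Z$ of the Galois closure, on which the $m$ embeddings of $\IC(X)$ over $\IC(Y)$ define morphisms to both $\tilde X$ and $X'$. Denote the latter by $p_1,\dots,p_m\colon Z\to X'$. The group $G$ permutes these maps transitively and, as $f$ is primitive, it preserves no non-trivial partition of them.

We put $P_i=p_i^*P$ and measure the relative size of these divisors by
\[ \lambda_k(i,j)=\frac{P_i^{k-1}. P_j. A^{n-k}}{P_i^k. A^{n-k}},\qquad 1\leq k\leq n .\]
The denominator equals $(\deg p_1)v_k$ for every $i$, and $\lambda_k$ is invariant under $G$.

\begin{prop}\label{prop: comparison}
With $\alpha$ and $\kappa$ as in \eqref{eq: constants}, define
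\[ c_1=1,\qquad c_k'=32\,d^2\alpha^2(\kappa+2)\,c_{k-1},\qquad c_k=(kc'_k)^{d-1}.\]
Then $\lambda_k(i,j)\leq c_k$ for all $i$, $j$ and $k$.
\end{prop}
\begin{proof}
We have $\lambda_1(i,j)=1$. Let $k\geq 2$ and assume the claim for $k-1$.

\medskip\noindent
\emph{Step 1: It suffices to find one $j\neq1$ with $\lambda_k(1,j)\leq c_k'$.}
Lemma~\ref{lem: Siu}, applied on the intersection of $n-k$ general members of $|A|$ in $Z$, gives
\begin{equation}\label{eq: triangle}
\lambda_k(h,l)\leq k\,\lambda_k(h,i)\,\lambda_k(i,l).
\end{equation}
Consider the directed graph on $\{1,\dots,m\}$ whose edges are the $G$-translates of $(1,j)$, and let $V_i$ be the set of vertices that can be reached from $i$, including $i$. If $l\in V_i$, then $V_l\subset V_i$, and equality holds because $G$ is transitive. So the $V_i$ form a $G$-invariant partition. Since $1,j\in V_1$, primitivity shows that every vertex can be reached from every other. A shortest path has at most $d-1$ edges, so \eqref{eq: triangle} yields $\lambda_k\leq c_k$.

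\medskip\noindent
\emph{Step 2: Restriction to a surface.}
On $X'$, intersect $k-2$ general members of a base point free multiple of $P$ and $n-k$ general members of $|A|$. The resulting surface avoids the singular locus of $X'$, and it meets any closed subset of codimension at least two that was fixed beforehand in a finite set. Its preimage $\tilde S\subset Z$ under $p_1$ is a smooth irreducible surface by Bertini's theorem. Intersection numbers on $\tilde S$ are proportional to those on $Z$ against $P_1^{k-2}. A^{n-k}$. Hence, on $\tilde S$,
\begin{equation}\label{eq: on S}
\begin{gathered}
(P_1^2:P_1. A:A^2)=(v_k:v_{k-1}:v_{k-2}),\\
P_1. P_j=\lambda_k(1,j)\,P_1^2,\qquad A. P_j\leq c_{k-1}\,A. P_1 ,
\end{gathered}
\end{equation}
where the inequality is the induction hypothesis.

Suppose that $v_{k-1}\leq2^kv_{k-2}$. By Lemma~\ref{lem: Siu} we have $(P_1. P_j)A^2\leq2(P_1. A)(A. P_j)$. This gives $\lambda_k(1,j)\leq2^{k+1}c_{k-1}\leq c_k'$ for every $j$, and we are done. So we may assume $v_{k-1}>2^kv_{k-2}\geq 2^kv_0$. Then Lemma~\ref{lem: degree of Delta} for $k-1$ shows that on $\tilde S$
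\begin{equation}\label{eq: Delta large}
A. p_1^*\Delta_\red\geq\frac{A. P_1}{2\alpha}.
\end{equation}

\medskip\noindent
\emph{Step 3: Choice of a second sheet.}
Let $T'\subset Z$ be a prime divisor which $p_1$ maps onto a component of $\Delta$. As $f$ is ramified along this component, the inertia group of $T'$ in $G$ contains an element $\sigma$ with $p_1\circ\sigma\neq p_1$. Since $\sigma$ fixes $T'$ pointwise, $p_1$ agrees on $T'$ with some $p_j$, $j\neq1$. By the generality of $\tilde S$, every component of $p_1^*\Delta_\red|_{\tilde S}$ which $p_1$ does not map to a point lies on such a $T'$. So there is a $j\neq1$ such that the components on which $p_1=p_j$ account for at least the fraction $1/d$ of the left hand side of \eqref{eq: Delta large}.

Let $\tilde S\to S\to X'\times X'$ be the Stein factorisation of $(p_1,p_j)$. The first map is birational. The maps $p_1,p_j$ and the divisors $P_1,P_j,A$ descend to the normal surface $S$, where \eqref{eq: on S} still holds. For each component $T$ of $\Delta$, let $D_T$ be the part of $p_1^*T$ on $S$ on which $p_1=p_j$, and put $D=\sum_TD_T$.

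As $(p_1,p_j)$ is finite on $S$, no component of $D$ is mapped to a point by $p_1$. By generality, none is then mapped into one of the sets $T_0$, or into the intersection of two components of $\Delta$. Thus the $D_T$ have no common components, so that $D^2\geq\sum D_T^2$, and Proposition~\ref{prop: self-intersection} applies to each of them. Using also that $D\leq p_1^*R$ and that $p_1=p_j$ on $D$, we obtain
\begin{equation}\label{eq: D}
D. A\geq\frac{A. P_1}{2d\alpha},\qquad 0\leq D. P_j=D. P_1\leq P_1^2,\qquad D^2\geq-(\kappa+1)P_1^2 .
\end{equation}

\medskip\noindent
\emph{Step 4: The Hodge index theorem.}
Write $\lambda=\lambda_k(1,j)$. We may assume $\lambda\geq4d\alpha$, since otherwise $\lambda\leq c_k'$. The classes
\[ u=\frac{A}{A. P_1}-\frac{P_j}{P_j. P_1},\qquad w=D-\frac{D. P_1}{P_1^2}\,P_1 \]
on $S$ are orthogonal to $P_1$. From \eqref{eq: on S}, \eqref{eq: D} and $A^2,P_j^2\geq0$ we get
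\[ -u^2\leq\frac{2c_{k-1}}{\lambda\,P_1^2},\qquad -w^2\leq(\kappa+2)P_1^2,\qquad u. w=u. D\geq\frac1{2d\alpha}-\frac1\lambda\geq\frac1{4d\alpha}.\]
The intersection form is negative semidefinite on $P_1^\perp$, so $(u. w)^2\leq u^2w^2$. This reads
\[ \frac1{16d^2\alpha^2}\leq\frac{2(\kappa+2)c_{k-1}}{\lambda},\]
that is, $\lambda\leq c_k'$.
\end{proof}

\subsection{Positivity of the canonical divisor}
From now on we put
\[ \eps=\eps(n,d)=\frac1{ndc_n+2}.\]

\begin{thm}\label{thm: relative}
Let $f\colon X\to Y$ and $g\colon Y\to\IP^n$ be covers, with $f$ primitive and $\deg(g\circ f)\leq d$. Assume that $B_f$ is $\IQ$-Cartier and that $g_*B_f$ has multiplicity at most $\mu$ at every point, where $\mu\geq1$. Let $\tilde f\colon\tilde X\to Y$ be the induced map on a resolution of $X$. Then
\[ K_{\tilde X}+\bigl(2n+2+b(g)\bigr)H-\frac\eps\mu\,\tilde f^*B_f \]
is big.
\end{thm}
\begin{proof}
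By Proposition~\ref{prop: comparison} and Lemma~\ref{lem: Siu}, the divisor $nc_nP_1-P_j$ is pseudoeffective for every $j$. Summing over $j$, we see that
\begin{equation}\label{eq: sum}
ndc_nP_1-\sum_jp_j^*\Delta-mA
\end{equation}
is pseudoeffective. Let $\tilde p_1\colon Z\to\tilde X$ correspond to $p_1$, and let $\tilde B\subset\tilde X$ be the strict transform of $f^*B_f$. The effective divisor $\sum_jp_j^*\Delta$ agrees with the pullback of $B_f=f_*R_f$ along all non-contracted prime divisors of $Z$. Moreover $\tilde p_1^*(K_{\tilde X}+tH)-P_1$ is effective, because $X'$ is a minimal model of $\tilde X$ over $\IP^n$. Pushing \eqref{eq: sum} forward by $\tilde p_1$ and using that $A$ is big, we find that
\begin{equation}\label{eq: strict}
ndc_n(K_{\tilde X}+tH)-\tilde B\quad\text{is big.}
\end{equation}

Let $E\subset\tilde X$ be a contracted prime divisor. The valuation $\ord_E$ restricts on $\IC(\IP^n)$ to $e$ times the valuation $v$ of an exceptional divisor over $\IP^n$, say of log discrepancy $a\geq2$. The Jacobian divisor $\tilde R\sim K_{\tilde X}+(n+1)H$ has coefficient $ea-1\geq ea/2$ along $E$. On the other hand, the pair $(\IP^n,\frac1\mu g_*B_f)$ is log canonical, since its boundary has multiplicity at most one everywhere \cite[Proposition 9.5.13]{PAG}. As $B_f\leq g^*g_*B_f$, we get
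\[ \ord_E\tilde f^*B_f\leq e\,v(g_*B_f)\leq\mu ea .\]
Thus $\tilde f^*B_f\leq\tilde B+2\mu\tilde R$. Together with \eqref{eq: strict} and $K_{\tilde X}+tH\sim\tilde R+A$, this shows that $(ndc_n+2)\mu\,(K_{\tilde X}+tH)-\tilde f^*B_f$ is big.
\end{proof}

Taking $g$ to be the identity gives the first part of the next statement, and Lemma~\ref{lem: multiplicity} gives the second.

\begin{thm}\label{thm: Noether}
Let $X\to\IP^n$ be a primitive cover of degree $d$, whose branch divisor has degree $b$ and maximal multiplicity $\mu$. Then $K_{\tilde X}-(\eps b/\mu-2n-2)H$ is big on every resolution $\tilde X$. If $X$ has rational singularities, this remains true with $2nd$ in place of $\mu$. \qed
\end{thm}

\begin{rem}
If $X$ is smooth, then $K_X+(n+1)H$ is nef of degree $b$, so $\vol(K_X)\leq b^n/d^{n-1}$ by the Khovanskii--Teissier inequalities. For primitive covers with $b$ large, the theorem gives $\vol(K_X)\geq d\bigl(\frac{\eps b}{2nd}-2n-2\bigr)^n$. Hence the volume has order exactly $b^n$.
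\end{rem}

\section{Finiteness}\label{sect: finiteness}

We first translate finiteness into a numerical statement.

\begin{lem}\label{lem: bounded}
Fix a cover $g\colon Y\to\IP^n$. The smooth covers $f\colon X\to Y$ for which $d=\deg(g\circ f)$ and $b=b(g\circ f)$ are bounded form finitely many families.
\end{lem}
\begin{proof}
The divisor $L=K_X+(n+2)H$ is very ample \cite[Example 1.8.23]{PAG}, and $(L+H). H^{n-1}=b+2d$. Hence $(L+H)^n\leq(b+2d)^n/d^{n-1}$. After a general projection, the graph of $f$ is therefore a subvariety of bounded degree in $\IP^{2n+1}\times Y$.
\end{proof}

\begin{cor}\label{cor: Picard one}
Let $Y$ be a projective manifold of dimension $n\geq2$ and Picard number one, and let $v\geq 0$. The smooth primitive covers $f\colon X\to Y$ of given degree with $\vol(K_X)\leq v$ form finitely many families.
\end{cor}
\begin{proof}
Fix a cover $g\colon Y\to\IP^n$, put $d=\deg(g\circ f)$, and write $B_f\equiv\beta H$. By \eqref{eq: tower} and Lemma~\ref{lem: multiplicity}, Theorem~\ref{thm: relative} applies with $\mu=2nd$. If $K_X-\gamma H$ is big and $\gamma>0$, then $\vol(K_X)\geq\gamma^n$. Hence
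\begin{equation}\label{eq: beta}
\frac{\eps\beta}{2nd}\leq 2n+2+b(g)+v^{1/n}.
\end{equation}
This bounds $b(g\circ f)=\beta\deg g+(\deg f)\,b(g)$, and Lemma~\ref{lem: bounded} applies.
\end{proof}

An imprimitive smooth cover factors through intermediate covers, which may be singular. We therefore need the statement on Picard numbers from \cite{Laz80} for singular varieties. The proof is an adaptation of Lazarsfeld's.

\begin{prop}\label{prop: Barth}
Let $g\colon Y\to\IP^n$ be a cover of degree less than $n$, where $Y$ has rational singularities. Then $Y$ has Picard number one.
\end{prop}
\begin{proof}
The map $g$ is flat, so $g_*\ko_Y=\ko\oplus\ke^\vee$, where the Tschirnhausen bundle $\ke$ has rank $r=\deg g-1\leq n-2$. We may assume $r\geq1$. By duality $g_*\omega_Y=(\ko\oplus\ke)(-n-1)$, and since the singularities are rational, this sheaf satisfies \eqref{eq: vanishing}. In addition $H^n(\ke(-n-1))=H^0(\ke^\vee)^\vee=0$. So $\ke(-1)$ is $0$-regular, hence globally generated, and the top Chern class of $\ke$ has degree $c>0$.

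The surjection $\Sym^\bullet\ke^\vee\to g_*\ko_Y$ embeds $Y$ into $V=\Spec\Sym^\bullet\ke^\vee$. The manifold $V$ retracts onto its zero section, whose normal bundle is $\ke$. Hence two compact cycles of complementary dimension in $V$ have intersection number equal to $c$ times the product of the degrees of their direct images in $\IP^n$.

Let $\xi\in A_{n-r}(Y)$ be the refined self-intersection of $Y$ in $V$. Refined intersections commute with Chern classes \cite[Proposition 6.3 and \S8.1]{Ful}. So if $\gamma,\gamma'$ are products of Cartier divisors on $Y$, of total degree $n-r$, then the intersection number of $\gamma\cap[Y]$ and $\gamma'\cap[Y]$ in $V$ is the degree of $\gamma\gamma'\cap\xi$. Given a Cartier divisor $D$, we apply this to the two pairs $(D,\,D. H^{n-r-2})$ and $(1,\,D^2. H^{n-r-2})$, which have the same product. We find
\[ c\,(D. H^{n-1})^2=c\,(H^n)(D^2. H^{n-2}).\]
By the equality case of the Hodge index theorem, $D$ is numerically proportional to $H$.
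\end{proof}

The following result locates the source of unboundedness in any degree.

\begin{prop}\label{prop: factorisation}
Given $n,d\geq2$ and $v\geq0$, there is a number $b_0$ with the following property. Every smooth cover $X\to\IP^n$ of degree $d$ with $\vol(K_X)\leq v$ factors through a cover $g\colon Y\to\IP^n$ with $b(g)\leq b_0$, such that either $Y=X$, or $Y$ has Picard number at least two and $n\leq\deg g<d$.
\end{prop}
\begin{proof}
Factor the cover into primitive ones,
\[X=X_s\to X_{s-1}\to\dots\to X_0=\IP^n,\]
so that $s\leq d$, and let $b_i$ be the degree of the branch divisor of $X_i\to\IP^n$. As a finite image of a manifold, each $X_i$ is $\IQ$-factorial with rational singularities \cite[Proposition 5.13 and Lemma 5.16]{KM}. Pluricanonical forms pull back, so a resolution of $X_i$ has canonical volume at most $v$.

Suppose that $i<s$ and $X_i$ has Picard number one. Then the proof of \eqref{eq: beta} applies to a resolution of $X_{i+1}$ over $X_i$, and bounds $b_{i+1}$ in terms of $n$, $d$, $v$ and $b_i$. Starting from $b_0=0$, we continue until we reach either $X$ or some $X_i$ of Picard number at least two. In the second case $X_i$ has degree at least $n$ over $\IP^n$, by Proposition~\ref{prop: Barth}.
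\end{proof}

\begin{thm}\label{thm: finiteness}
For $n,d\geq2$ the following are equivalent:
\begin{enumerate}
\item every proper divisor of $d$ is smaller than $n$;
\item for every $v\geq0$, the smooth covers $X\to\IP^n$ of degree $d$ with $\vol(K_X)\leq v$ form finitely many families;
\item the smooth covers of $\IP^n$ of degree $d$ which are not of general type form finitely many families.
\end{enumerate}
\end{thm}
\begin{proof}
If (1) holds, then $Y=X$ in Proposition~\ref{prop: factorisation}, because $\deg g$ divides $d$. So (2) follows from Lemma~\ref{lem: bounded}. Statement (3) is the case $v=0$ of (2).

Suppose that (1) fails, and write $d=d_1d_2$ with $d_1\geq n$ and $d_2\geq2$. The bundle $\ko(1)^{n-1}\oplus\ko(d_1-n+1)$ on $\IP^1$ defines a smooth rational normal scroll $Y$ of dimension $n$ and degree $d_1$, and a general projection makes $Y$ a cover of $\IP^n$ of degree $d_1$. Let $C\to\IP^1$ be a cover of degree $d_2$. Then $X=Y\times_{\IP^1}C$ is a smooth cover of $\IP^n$ of degree $d$. It is a $\IP^{n-1}$-bundle over $C$, so it is not of general type. Its irregularity is the genus of $C$, which can be arbitrarily large. Thus (3) fails.
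\end{proof}

\section{Minimality and examples}\label{sect: examples}

For the triple planes considered in \cite{IPR}, all but finitely many families are even minimal. We do not know whether $K_X$ is nef for every smooth primitive cover of given degree with $b\gg0$. We can show that the curves on which it is not positive are confined to a locus of bounded degree. The argument follows the pattern of \cite{ELN}.

\begin{prop}
Given $n,d\geq 2$, there are numbers $b_1$ and $N$ with the following property. If $\varphi\colon X\to\IP^n$ is a smooth primitive cover of degree $d$ with $b=b(\varphi)\geq b_1$, then one hypersurface of degree $N$ contains the images of all irreducible curves $C\subset X$ with $K_X. C\leq0$.
\end{prop}
\begin{proof}
Put $\gamma=\eps b/(4nd)$ and choose $b_1$ so that $\gamma\geq2n+2$. By Theorem~\ref{thm: Noether} there is a non-zero section $s$ of $l(K_X-\gamma H)$ for some $l>0$. Let $\Lambda=\frac1l\Div s$, and let $\nu$ be the multiplicity of $\Lambda$ at a general point of a curve $C$ with $K_X. C\leq0$. The leading term of $s$ is a non-zero section of $\Sym^{l\nu}\Omega^1_X\otimes\ko(l\Lambda)$ over $C$.

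As $L=K_X+(n+2)H$ is very ample, the bundle $T_X(K_X+2(n-1)L)=\bigwedge^{n-1}(\Omega^1_X(2L))$ is globally generated. Contracting the leading term with a general section of its $l\nu$-th symmetric power, we obtain
\[ \bigl(K_X-\gamma H+\nu(K_X+2(n-1)L)\bigr). C\geq0,\quad\text{hence}\quad \nu\geq\nu_0:=\frac{\gamma}{2(n-1)(n+2)}.\]
The $\IQ$-divisor $\frac n{\nu_0}\varphi_*\Lambda$ therefore has multiplicity at least $n$ along every such $\varphi(C)$, so its multiplier ideal vanishes there. Its degree is at most $N=\lceil nb/\nu_0\rceil$, which depends only on $n$ and $d$. By Nadel vanishing and regularity, the multiplier ideal twisted by $\ko(N)$ is globally generated \cite[Propositions 9.3.2 and 9.4.26]{PAG}.
\end{proof}

\begin{exam}[The hypotheses of Theorem \ref{thm: Noether}]
The scrolls in the proof of Theorem~\ref{thm: finiteness} have $\mu<2nd$ and unbounded $b$, so primitivity cannot be dropped.

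The dependence on $b/\mu$ is also of the right order. Consider the double plane branched along $2k$ general members of a general pencil of curves of degree $s$. Here $b=2ks$ and $\mu=2k$. A resolution $\tilde X$ is fibred in curves $F$ which map isomorphically to members of the pencil, so $K_{\tilde X}. F=s(s-3)$ and $H. F=s$. Thus $K_{\tilde X}-\gamma H$ is not big for $\gamma\geq b/\mu-3$.
\end{exam}

\begin{rem}[Triple planes]\label{rem: triple planes}
Our constants are very far from optimal. For a smooth triple plane whose Tschirnhausen bundle has first Chern class $c=b/2$, eliminating the second Chern class from Miranda's formulas \cite[Proposition 10.3]{Mir} gives
\[ K_X^2-3\chi(\ko_X)=\tfrac12(c-3)(c-12).\]
If $c\geq13$, then $K_X^2\geq3\chi(\ko_X)+5$. A surface satisfying this is either of general type or rational with $K_X^2\geq8$. In the second case $-K_X$ is effective, which contradicts $K_X. H=2c-9>0$. So a smooth triple plane not of general type has $b\leq24$. The properly elliptic surfaces with $p_g=3$ and $q=1$ listed in \cite{IPR} have $b=18$.
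\end{rem}

\end{document}
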